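\documentclass[prd,aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\Ti}{\mathrm{Ti}_2}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{Jet separations beyond NLO in top quark pair production \\
and decay with additional jets at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the NLO QCD description of jet separations in $pp\to
t\bar{t}jj$ by an all-order resummation that includes radiation from
the production stage and from spin-correlated top-quark decays. We
first show that the NLO distribution in the separation $\Delta R$ of
two anti-$k_T$ jets is unbounded. It tends to $-\infty$ when $\Delta
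R$ approaches the jet radius $R$ from above and to $+\infty$ from
below. The cause is soft radiation that joins the softer jet after the
harder one has been completed. The coefficients of the singularity are
given with full colour and $R$ dependence, and in closed form for
narrow jets. We then resum the terms $\alpha_s^n\ln^n|\Delta R/R-1|$,
non-global ones included. The resummation holds with full colour for
narrow jets and at leading colour for finite $R$. Matched to NLO, it
gives a bounded distribution. The results are analytic and apply to
any number of additional jets.
\end{abstract}

\maketitle

Top quark pairs at the Large Hadron Collider (LHC) often come with
further hard jets, and the angles between these jets are among the
most direct probes of the QCD radiation pattern. The separation
$\Delta R_{j_1j_2}$ of the two hardest additional jets in the
rapidity--azimuth plane has been measured \cite{CMS}, and it is used
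to test the simulation of $t\bar{t}jj$ production as a background to
$t\bar{t}H$ production and to new physics. Collinear splittings drive
this distribution towards small separations, until it ends abruptly at
the jet radius $R$. A reliable prediction therefore requires control
over the neighbourhood of this edge.

Next-to-leading order (NLO) QCD results for stable top quarks exist
for two \cite{ttjj} and three \cite{ttjjj} additional jets. Samples
with up to two jets at NLO have been merged with a parton shower
\cite{merged}, and electroweak effects have been added to multi-jet
merging in Ref.~\cite{EW}. Jet radiation in top-quark decays was
included at NLO for $t\bar{t}j$ in Ref.~\cite{MSS} and for
$t\bar{t}jj$ by Bevilacqua, Lupattelli, Stremmer and Worek
\cite{BLSW}, in both cases in the narrow-width approximation (NWA). To
our knowledge Ref.~\cite{BLSW} remains the most complete fixed-order
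description of $t\bar{t}jj$ production and decay. It presents
distributions in $\Delta R_{j_1j_2}$ and $\Delta R_{b_1b_2}$, and it
locates the bulk of the former at $\Delta R_{j_1j_2}\le 1$. The recent
progress beyond NLO concerns one additional jet. It comprises NNLO
corrections for stable top quarks and two-loop decay amplitudes, see
Ref.~\cite{BH} and references therein, as well as threshold
resummation \cite{threshold}. For $t\bar{t}$ production with a jet
veto, non-global logarithms \cite{DS} from production and decays have
been resummed at leading colour \cite{BBF}.

In this paper, we show that the NLO prediction diverges
logarithmically at $\Delta R=R$, and we resum the leading logarithms
(LL) to all orders. That a step in a lowest-order distribution can
turn into a divergence, a so-called Sudakov shoulder, was discovered
by Catani and Webber \cite{CW}; see Ref.~\cite{BSZ} for a modern
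treatment of event shapes. The soft recoil of jet axes has also been
resummed for other observables \cite{BDD,CNRW}. A step at $\Delta R=R$
looks harmless at first, because the algorithm appears to cut on the
very quantity that is measured. For the anti-$k_T$ algorithm
\cite{antikt}, however, the two quantities differ. It is part of the
folklore that anti-$k_T$ axes can end up slightly closer than $R$, but
we are not aware of an earlier derivation or resummation of the
associated singularity. Our treatment is analytic, and we do not
present new Monte Carlo results.

We consider the di-lepton channel with the jet definition of
Ref.~\cite{BLSW}, that is anti-$k_T$ jets with $R=0.4$, and we assume
the standard recombination by addition of four-momenta. Bottom quarks
are massless. In the NWA an event has three stages $X=P,t,\bar{t}$,
the production and the two decays. Following Refs.~\cite{MSS,BLSW}, a
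Born configuration is called {\it Prod.}, {\it Decay} or {\it Mix} if
its two light jets come from the production, from the decays, or one
from each. We select any two jets, light or $b$-flavoured, label them
such that $p_{T1}>p_{T2}$, and define
\begin{equation}
\rho=\frac{p_{T2}}{p_{T1}}\,,\qquad
\delta=\frac{\Delta R_{12}}{R}-1\,,\qquad
L=\ln\frac{1}{|\delta|}\,.
\end{equation}
The remaining Born variables are denoted by $\Phi$. They include the
partonic channel and the assignment of partons to stages. Near the
edge the leading-order (LO) result is a step,
\begin{equation}
\label{eq_LO}
\frac{d\sigma^{\rm LO}}{d\Phi\, d\delta}
=\bigl[B(\Phi)+{\cal O}(\delta)\bigr]\,\Theta(\delta)\,,
\end{equation}
although the matrix element itself is smooth at $\delta=0$. The factor
$\Gamma_t^{-2}$ in $B$ is taken to be the one used in the NLO
calculation.

Interference between the stages drops out in the NWA \cite{FKM,MY}.
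Furthermore, a squared decay amplitude summed over final colours is
proportional to the unit matrix in the colour of the top quark. Each
stage can therefore be given its own colour space, and the Born
process is described by
\begin{equation}
\label{eq_H}
\begin{split}
|\Psi\rangle&=\sum_{\lambda,\bar\lambda}
|{\cal M}_P^{\lambda\bar\lambda}\rangle\otimes
|{\cal M}_t^{\lambda}\rangle\otimes
|{\cal M}_{\bar{t}}^{\bar\lambda}\rangle\,,\\
\bH&\propto\sum_{\rm hel.}|\Psi\rangle\langle\Psi|\,,
\qquad \Tr\,\bH=1\,.
\end{split}
\end{equation}
The coherent sum over the top-quark spins $\lambda,\bar\lambda$
retains all $t\bar{t}$ spin correlations. A soft gluon $k$ is emitted
from stage $X$ by the eikonal current \cite{CS,CDST}
\begin{equation}
\bJ_X(k)=k_T\sum_{i\in X}\bT_i\,
\frac{p_i\cdot\varepsilon^*}{p_i\cdot k}\,,\qquad
\sum_{i\in X}\bT_i=0\,,
\end{equation}
where the top quarks are outgoing in $P$ and incoming in the decays.
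With a sum over polarisations implied, we write
\begin{equation}
\label{eq_W}
\bW(k)=\overbrace{\bJ_P^\dagger\bJ_P}^{\rm production}
+\overbrace{\bJ_t^\dagger\bJ_t
+\bJ_{\bar{t}}^\dagger\bJ_{\bar{t}}}^{\rm decays}\ \ge 0\,.
\end{equation}
The emission probability then reads
\begin{equation}
\label{eq_soft}
\frac{\alpha_s}{\pi}\,\frac{dz}{z}\,d\nu\;\Tr[\bW\bH]\,,\quad
z=\frac{k_T}{p_{T2}}\,,\quad d\nu=\frac{dy\,d\phi}{4\pi}\,.
\end{equation}

We begin with the action of the jet algorithm on soft gluons. At each
step it selects the smallest of $d_{ij}=\min(p_{Ti}^{-2},p_{Tj}^{-2})
\,\Delta R_{ij}^2/R^2$ and $d_{iB}=p_{Ti}^{-2}$. In the first case $i$
and $j$ are combined. In the second case $i$ is declared a jet and
removed. Let $\Delta_i$ be the distance of a soft gluon from parton
$i$, and let $D$ be the current distance between $1$ and $2$. In terms
of $\hat{d}=p_{T1}\sqrt{d}$ we have
\begin{equation}
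\label{eq_d}
\begin{gathered}
\hat{d}_{1k}=\frac{\Delta_1}{R}\,,\qquad
\hat{d}_{2k}=\frac{\Delta_2}{\rho R}\,,\qquad
\hat{d}_{12}=\frac{D}{R}\,,\\
\hat{d}_{1B}=1\,,\qquad \hat{d}_{2B}=\frac{1}{\rho}\,.
\end{gathered}
\end{equation}
For $D\approx R$ the clustering proceeds in three phases. First,
gluons with $\Delta_1<R$ or $\Delta_2<\rho R$ are absorbed. Next,
$\hat{d}_{12}$ is compared with $\hat{d}_{1B}$. The two partons merge
if $D<R$, and otherwise jet $1$ is removed. From now on $D$ denotes
the separation at this moment. Finally, jet $2$ absorbs the gluons in
\begin{equation}
\label{eq_Omega}
\Omega=\{\,\Delta_1>R\,,\ \ \rho R<\Delta_2<R\,\}\,.
\end{equation}
If another hard parton $l$ lies within $2R$ of parton $2$, the points
that it claims first, $\Delta_l<R$ and $\Delta_l/p_{Tl}<\Delta_2/
p_{T2}$, are to be removed from $\Omega$.

A gluon in $\Omega$ thus moves jet $2$ after the decision has been
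taken. To first order in $z$ it changes $y_2$ by $z\sinh(y-y_2)$ and
$\phi_2$ by $z\sin(\phi-\phi_2)$. If $(\cos\psi,\sin\psi)$ is the unit
vector pointing from $1$ to $2$, then $\delta$ changes by $zw$, where
\begin{equation}
\label{eq_w}
w=\frac{\cos\psi\,\sinh(y-y_2)+\sin\psi\,\sin(\phi-\phi_2)}{R}\,.
\end{equation}
For any number of soft gluons the condition for two separate jets is
therefore
\begin{equation}
\label{eq_meas}
D>R\quad\Longleftrightarrow\quad \delta>\xi\,,\qquad
\xi=\sum_{k\in\Omega}z_k\,\bigl[w_k+{\cal O}(Z)\bigr]\,,
\end{equation}
where $Z$ is the sum of $z_k$ over all gluons. Each recombination
changes the distances in Eq.~\eqref{eq_d} by ${\cal O}(Z)$. Hence
Eq.~\eqref{eq_meas} holds unless a gluon lies within a distance of
order $R(Z+|\delta|)$ from one of the boundaries. Recombinations among
the soft gluons do not affect this statement. They occur before jet
$2$ is complete only for separations below $RZ$, and $\xi$ is linear
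in the momenta.

We denote by $\Omega_\pm$ the parts of $\Omega$ with $\pm w>0$, and we
introduce
\begin{equation}
\label{eq_a}
\bK_\pm=\int_{\Omega_\pm}\!d\nu\;\bW(k)\,,\qquad
a_\pm=\Tr[\bK_\pm\bH]\,.
\end{equation}
These integrals are finite, because $\Omega$ stays away from all
massless hard partons. Our first result is that for $\delta\to0^\pm$
\begin{equation}
\label{eq_NLO}
\frac{d\sigma^{\rm NLO}}{d\Phi\,d\delta}
=B\left[\Theta(\delta)\mp\frac{\alpha_s}{\pi}\,a_\pm\,L\right]
+\text{bounded terms}\,.
\end{equation}
Here and below the upper sign refers to $\delta>0$ and the lower one
to $\delta<0$. No approximation in colour or in $R$ is involved.

To derive Eq.~\eqref{eq_NLO} we parametrise the real emission by the
momenta of the final jets and of the additional parton $k$. The
virtual corrections and the mass factorisation counterterms have Born
kinematics and are proportional to $\Theta(\delta)$. The same factor
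multiplies the collinear regions, since a sufficiently collinear pair
is combined in the first step and a parton close to the beam joins no
jet. Where no parton is soft or collinear, the matrix element is
bounded and $\delta$ is a regular phase-space coordinate, so the
contribution is bounded. This leaves a soft gluon with $z<z_0$, for a
small fixed $z_0$. Four clustering histories then yield two separate
jets:
\begin{enumerate}
\item[(a)] $k$ is combined with $1$;
\item[(b)] $k$ is combined with $2$ before $1$ is removed;
\item[(c)] $k$ is combined with neither;
\item[(d)] $k$ is combined with $2$ after $1$ is removed.
\end{enumerate}
In (a), (b) and (c) the decision is taken with the final jet momenta,
so these histories carry the exact factor $\Theta(\delta)$. History
(d) carries $\Theta(\delta-\xi)$ with $\xi=zw+{\cal O}(z^2)$.

Suppose first that the latter factor is replaced by $\Theta(\delta)$.
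For $\delta>0$ the angular regions of the four histories cover every
gluon direction exactly once, up to strips of area ${\cal O}(z)$ that
contain no collinear singularity. The strips, like the ${\cal O}(z)$
corrections to Eq.~\eqref{eq_soft}, are integrable against $dz/z$. The
soft and collinear poles then cancel in the usual way \cite{CS,CDST}.
The remainder is bounded uniformly as $\delta\to0^+$, because the Born
configuration is regular there.

What is left is the difference $\Theta(\delta-\xi)-\Theta(\delta)$ in
history (d). It contributes
\begin{equation}
\label{eq_diff}
\mp B\,\frac{\alpha_s}{\pi}\int_0^{z_0}\frac{dz}{z}
\int_\Omega d\nu\;\Tr[\bW\bH]\;\Theta(\pm\xi-|\delta|)
\end{equation}
up to bounded terms. Since $w$ is bounded, the step function vanishes
for $z<c|\delta|$ with some constant $c>0$. For larger $z$ it selects
$\Omega_\pm$, up to a strip $|w|\lesssim|\delta|/z+z$. The gradient of
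$w$ does not vanish in $\Omega$, so the angular integral equals
$a_\pm+{\cal O}(|\delta|/z+z)$. Integration over $c|\delta|<z<z_0$
gives $a_\pm L+{\cal O}(1)$, which establishes Eq.~\eqref{eq_NLO}.

The coefficients are strictly positive whenever $\rho<1$, $R\le1$ and
no third jet is within $2R$ of jet $2$. Indeed, $\Omega_+$ contains
the points behind jet $2$ as seen from jet $1$. The region $\Omega_-$
contains the corners near $\Delta_1=\Delta_2=R$, where $w$ differs
from $-1/2$ by less than $R^2/5$. Moreover, $\Tr[\bW\bH]$ is
non-negative, is real analytic away from the massless partons, and has
a pole at parton $2$. It therefore cannot vanish on an open set. As
$a_\pm\ge0$ everywhere else, nothing can cancel in the sum over
partonic channels, in the sum of {\it Prod.}, {\it Decay} and {\it
Mix}, or in the integral over the fiducial region. The NLO
distributions in $\Delta R_{j_1j_2}$ and $\Delta R_{b_1b_2}$ tend to
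$-\infty$ just above $R$ and to $+\infty$ just below it.

The singularity is integrable. It does not invalidate the integrated
cross sections of Ref.~\cite{BLSW}, and wide bins hide it. It does,
however, affect their dependence on the isolation cut between light
jets and $b$-jets. One of the two setups of Ref.~\cite{BLSW} has
$\Delta R_{jb}>0.4=R$. If $\sigma(\epsilon)$ is the cross section for
$\Delta R_{jb}>R(1+\epsilon)$, then Eq.~\eqref{eq_NLO} gives for
$\epsilon\to0^+$
\begin{equation}
\label{eq_cut}
\begin{split}
&\sigma^{\rm NLO}(\epsilon)-\sigma^{\rm NLO}(0)\\
&\quad=\frac{\alpha_s}{\pi}\,\epsilon\ln\frac{1}{\epsilon}\,
\sum_{(j,b)}\int d\Phi\,B\,a_+ +{\cal O}(\epsilon)\,.
\end{split}
\end{equation}
The NLO cross section thus starts to grow, with infinite slope, when
the cut is tightened. The same unphysical behaviour is known from
dijet rates with symmetric $p_T$ cuts \cite{FR,BD}. We note also that
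the NWA entered the derivation only through Eq.~\eqref{eq_W}. With a
single current built from the external partons, Eq.~\eqref{eq_NLO}
applies to full off-shell calculations and to other processes with two
anti-$k_T$ jets.

For narrow jets the coefficients can be calculated in closed form. We
measure angles in units of $R$ and place parton $2$ at $x_2=0$, parton
$1$ at $x_1=(-1,0)$ and the gluon at $x=r(\cos\chi,\sin\chi)$. For
$R\to0$ all other partons move to infinity, $w\to r\cos\chi$, and
\begin{equation}
\label{eq_plane}
d\nu\,\bW\to\frac{d^2x}{\pi}\sum_X
\Biggl(\,\sum_{i\in X,\ {\rm near}}\bT_i\,
\frac{x-x_i}{|x-x_i|^2}\Biggr)^{\!2},
\end{equation}
with corrections of ${\cal O}(R)$. Only the Casimirs $C_1$, $C_2$ and
one colour correlator $T_{12}$ remain. If the two partons belong to
different stages, as for the $j_1j_2$ pair in {\it Mix} and for the
$b_1b_2$ pair, then $T_{12}=0$. If they belong to the same stage, $B$
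is dominated by the collinear splitting of a parent with Casimir
$C_0$, and $2T_{12}=C_0-C_1-C_2$. The integrand is
\begin{equation}
\frac{C_2}{r^2}+\frac{C_1}{E}
+2T_{12}\,\frac{r+\cos\chi}{r\,E}\,,
\end{equation}
where $E=1+2r\cos\chi+r^2$. The angle $\vartheta=\arg(1+re^{i\chi})$
satisfies
\begin{equation}
\frac{\partial\vartheta}{\partial\chi}=\frac{r(r+\cos\chi)}{E}\,,
\qquad 1-2\,\frac{\partial\vartheta}{\partial\chi}=\frac{1-r^2}{E}\,.
\end{equation}
A region $\rho<r<1$, $|\chi|<\chi_0(r)$ therefore contributes
\begin{equation}
\label{eq_radial}
\frac{2}{\pi}\int_\rho^1\!dr\left[
\frac{C_2\chi_0+2T_{12}\vartheta_0}{r}
+C_1\frac{r(\chi_0-2\vartheta_0)}{1-r^2}\right],
\end{equation}
with $\vartheta_0$ the value of $\vartheta$ at $\chi_0$. For
$\Omega_+$ we have $\chi_0=\pi/2$ and $\vartheta_0=\arctan r$. For the
whole of $\Omega$ the boundary is $E=1$, so that $\vartheta_0=
2\arcsin(r/2)$ and $\chi_0=(\pi+\vartheta_0)/2$. Writing $a=a_++a_-$,
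we obtain
\begin{equation}
\label{eq_closed}
\begin{split}
a_+&=C_2\ln\frac{1}{\rho}+C_1\,U_+ +4T_{12}\,S_+\,,\\
a&=C_2\left(\ln\frac{1}{\rho}+S\right)+C_1\,U+4T_{12}\,S\,.
\end{split}
\end{equation}
The four functions are listed in Eq.~\eqref{eq_functions}, where
$\gamma=\pi/2-2\arctan\rho$ and $\kappa=2\arcsin(\rho/2)$. We use
$\Ti(\rho)=\int_0^\rho du\,\arctan(u)/u$ and the Clausen function
$\Cl(\theta)=-\int_0^\theta du\,\ln|2\sin(u/2)|$.
\begin{widetext}
\begin{equation}
\label{eq_functions}
\begin{aligned}
\pi S_+&=\Ti(1)-\Ti(\rho)\,, &
\pi U_+&=\gamma\ln\frac{1-\rho^2}{2}+\frac12\,\Cl(2\gamma)
+2\,\Cl\!\left(\frac{\pi}{2}\right)
-2\,\Cl\!\left(\frac{\pi}{2}+\gamma\right),\\[0.1cm]
\pi S&=\Cl\!\left(\frac{\pi}{3}\right)-\Cl(\kappa)-\kappa\ln\rho\,,
\quad &
\pi U&=\frac{\pi-3\kappa}{2}\ln(1-\rho^2)
+\Cl\!\left(\frac{\pi}{3}\right)+\frac12\,\Cl(\pi-3\kappa)
-\frac32\,\Cl(\pi-\kappa)\,.
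\end{aligned}
\end{equation}
\end{widetext}
All four vanish at $\rho=1$, the last one because $3\,\Cl(2\pi/3)=
2\,\Cl(\pi/3)$. Their derivatives reproduce the integrands in
Eq.~\eqref{eq_radial}, as follows from
\begin{equation}
1-\rho^2=\frac{2\sin\gamma}{1+\sin\gamma}
=\frac{\cos(3\kappa/2)}{\cos(\kappa/2)}\,.
\end{equation}
%
\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Origin & $(1,2)$ & $2T_{12}$ & $a_+$ & $a_-$\\
\hline
Same stage & $(g,g)$ & $-3$ & $1.72$ & $0.55$\\
 & $(q,g)$ & $-3$ & $1.46$ & $0.43$\\
 & $(g,q)$ & $-3$ & $0.56$ & $0.28$\\
 & $(q,\bar{q})$ & $1/3$ & $1.22$ & $0.33$\\
\hline
Different stages & $(g,g)$ & $0$ & $2.54$ & $0.71$\\
 & $(q,g)$ & $0$ & $2.28$ & $0.59$\\
 & $(g,q)$ & $0$ & $1.38$ & $0.44$\\
 & $(q,q)$ & $0$ & $1.13$ & $0.32$
\end{tabular}
\end{ruledtabular}
\caption{\it \label{tab:1} Narrow-jet coefficients from
Eq.~\eqref{eq_closed} at $\rho=1/2$. Parton $1$ is the harder one, and
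$q$ stands for any quark or antiquark, including $b$ and $\bar{b}$.}
\end{table}

Table \ref{tab:1} shows Eq.~\eqref{eq_closed} at $\rho=1/2$, where
$S_+=0.1365$, $U_+=0.1526$, $S=0.1633$ and $U=0.2266$. For two gluon
jets from the production stage and $\alpha_s=0.118$, the logarithmic
term lowers the distribution by $15\%$ of its LO value for each decade
by which $\delta>0$ decreases. Below the edge it raises the
distribution by $5\%$ per decade. For two gluon jets of the {\it Mix}
type, $a_+$ is larger by about one half, because the destructive
interference between them is absent.

We now turn to higher orders. Here we rely on the standard
factorisation of strongly ordered soft radiation \cite{BNRS,ADFPS},
which is extended to massive partons and to the NWA in
Ref.~\cite{BBF}. We use it in the following form. Emissions are
ordered in $\tau=\int(\alpha_s/\pi)\,dk_T/k_T$, counted from the hard
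scale downwards. Each real gluon multiplies the amplitude by one of
the currents $\bJ_X$, whose sum now includes the harder gluons of the
same stage. Over an interval $\Delta\tau$ without emission the
amplitude is multiplied by $\exp(-\Delta\tau\,\bV/2)$, where
$\bV=\int d\nu\,\bW$ is integrated over all directions. In addition,
the virtual corrections contain Coulomb phases. We leave these out for
now and return to them below.

At fixed gluon momenta we trade the Born separation for $D$. The
Jacobian and the change in the Born weight are $1+{\cal O}(Z)$, and
$\Theta(D-R)$ is given by Eq.~\eqref{eq_meas}. A factor $Z$ removes
the logarithm from at least one energy integral. Such terms, and with
them the boundary strips excluded above, do not contribute at order
$\alpha_s^nL^n$. Collinear splittings are recombined first and do not
change $\xi$. Consequently,
\begin{equation}
\label{eq_F}
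\frac{d\sigma^{\rm LL}}{d\Phi\,d\delta}=B\,F(\delta)\,,\qquad
F(\delta)=\bigl\langle\,\Theta(\delta-\xi)\,\bigr\rangle\,,
\end{equation}
where the average is over all real and virtual soft gluons.

Two gluons of comparable energy also cost one logarithm, so $\xi$ may
be replaced by the term $zw$ of the hardest gluon in $\Omega$. Then
$\Theta(\delta-\xi)$ differs from $\Theta(\delta)$ exactly when this
gluon lies in $\Omega_\pm$ and has $z>|\delta|/|w|$. Since $\ln|w|$ is
integrable over $\Omega$, the last condition is equivalent to
$z>|\delta|$ at our accuracy. All softer gluons are unconstrained and
sum to unity. All harder gluons must lie outside $\Omega$. The latter
are described by colour matrices $\bH_n(\tau)$, which depend on $n$
gluon directions and obey
\begin{equation}
\label{eq_evol}
\begin{split}
\partial_\tau\bH_n=&-\tfrac12\{\bV,\bH_n\}\\
&+\Theta(k_n\notin\Omega)\sum_X
\bJ_X(k_n)\,\bH_{n-1}\,\bJ_X^\dagger(k_n)\,,
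\end{split}
\end{equation}
with $\bH_0(0)=\bH$, $\bH_{n>0}(0)=0$ and $\bH_{-1}=0$. The rate at
which such a state emits into $\Omega_\pm$ is $\bK_\pm$. We thus
arrive at our main result,
\begin{equation}
\label{eq_main}
\begin{gathered}
F(\delta)=\Theta(\delta)\mp P_\pm(\tau)\,,\\
P_\pm(\tau)=\sum_{n=0}^\infty\int_0^\tau\!d\tau'\;
\Tr\bigl[\bK_\pm\bH_n(\tau')\bigr]\,.
\end{gathered}
\end{equation}
The trace includes the integrals $d\nu_1\cdots d\nu_n$ and the sums
over gluon polarisations. The evolution runs over
\begin{equation}
\label{eq_tau}
\tau=\int_{|\delta|Q}^{Q}\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}{\pi}
=\frac{2}{\beta_0}\ln\frac{\alpha_s(|\delta|Q)}{\alpha_s(Q)}\,,
\end{equation}
where $\beta_0=11-2n_f/3$ and $Q\sim R\,p_{T2}$. The function $P_\pm$
is the probability that a gluon has reached $\Omega$ and that the
first one to do so has landed in $\Omega_\pm$. Unlike in a jet veto,
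the place of this first emission matters. At first order
$P_\pm=a_\pm\tau$, in agreement with Eq.~\eqref{eq_NLO}.

The omitted Coulomb phases do not contribute in two limits. At leading
colour they are proportional to the unit matrix and cancel against the
conjugate amplitude \cite{BBF}. For narrow jets they cancel at any
number of colours, for the following reason. By Eq.~\eqref{eq_plane},
$\bK_\pm$ and all operators generated from it by emissions near the
pair act only on the near partons. They are also invariant under a
common colour rotation of the near partons of any stage. A wide-angle
gluon couples to these partons only through their total charge. Its
current therefore commutes with such operators, and its real and
virtual contributions cancel. By colour conservation, the phases can
be written up to a constant in terms of the charges of the incoming
partons and of the top quarks. These are far partons, so the phases
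commute with the same operators and cancel as well. At finite $R$ and
subleading colour the phases do contribute, and they are expected to
generate super-leading logarithms \cite{FKS}. Such terms are not
contained in Eq.~\eqref{eq_main}.

The resummed distribution is free of the NLO pathology. To see this we
use the fact that soft evolution has the form of a quantum master
equation \cite{NV}. We regulate the collinear singularities, which
cancel in $P_\pm$ order by order, by making all emitters slightly
time-like. Then $\bV$ is finite and non-negative. The solution of
Eq.~\eqref{eq_evol} is built from $\bH$ by maps of the form $\bH\to
\mathbf{A}\bH\mathbf{A}^\dagger$, so $\bH_n\ge0$. Since $\bK_\pm\ge0$,
both $P_\pm$ are non-negative and non-decreasing. Next we write
$\bV=\bK_++\bK_-+\bV_{\rm out}$ with $\bV_{\rm out}\ge0$. When the
trace of Eq.~\eqref{eq_evol} is summed up to $n=M$, the terms with
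$\bV_{\rm out}$ telescope,
\begin{equation}
\begin{split}
\partial_\tau\sum_{n=0}^M\Tr\,\bH_n=&
-\sum_{n=0}^M\Tr[(\bK_++\bK_-)\bH_n]\\
&-\Tr[\bV_{\rm out}\bH_M]\,.
\end{split}
\end{equation}
We integrate over $\tau$, drop the non-negative terms and let
$M\to\infty$. This gives $P_++P_-\le1$, and hence
\begin{equation}
\label{eq_bounds}
0\le F(\delta)\le F(\delta')\le1\qquad\text{for}\quad
\delta<\delta'\,.
\end{equation}
These bounds are independent of the regulator. They hold for all
$\tau$, and so for any positive continuation of $\alpha_s$ to low
scales. In particular, the resummed cross section cannot grow when the
$\Delta R_{jb}$ cut is tightened.

At leading colour Eq.~\eqref{eq_main} reduces to scalar equations.
Each colour flow of each stage is a set of independent dipoles $(ij)$,
which radiate with
\begin{equation}
W_{ij}=-\frac{N_c}{2}\,k_T^2
\left(\frac{p_i}{p_i\cdot k}-\frac{p_j}{p_j\cdot k}\right)^{\!2}.
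\end{equation}
Let $g_{ij}(\tau)$ be the probability that the cascade of a dipole has
not reached $\Omega$. Let $h^\pm_{ij}(\tau)$ be the probability
density that it first does so at $\tau$, and in $\Omega_\pm$. In an
initial interval $d\tau$ the dipole either does not radiate, or
radiates into $\Omega$, or splits into $(ik)$ and $(kj)$. With
$\Theta_k=\Theta(k\notin\Omega)$ this gives
\begin{equation}
\label{eq_BMS}
\begin{split}
\partial_\tau g_{ij}&=\!\int\! d\nu\,W_{ij}
\bigl[\Theta_k\,g_{ik}g_{kj}-g_{ij}\bigr]\,,\\
\partial_\tau h^\pm_{ij}&=\!\int\! d\nu\,W_{ij}
\bigl[\Theta_k(h^\pm_{ik}g_{kj}+g_{ik}h^\pm_{kj})-h^\pm_{ij}\bigr]\,,
\end{split}
\end{equation}
with $g_{ij}(0)=1$ and $h_{ij}^\pm(0)=\int_{\Omega_\pm}d\nu\,W_{ij}$.
The first line is the equation of Banfi, Marchesini and Smye
\cite{BMS}, and the second is its linearisation. For a flow with
dipoles $d$ in the production and the two decays, $\partial_\tau
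P_\pm=\sum_d h_d^\pm\prod_{d'\ne d}g_{d'}$. The flows are then
averaged with their Born weights.

The expansion of Eq.~\eqref{eq_main} also predicts the most singular
term of the as yet unknown NNLO correction. For narrow jets $\bK_\pm$
acts on the Born state as the number $a_\pm$. One iteration of
Eq.~\eqref{eq_evol} gives $\partial_\tau P_\pm=a_\pm+\tau(N_\pm-a\,
a_\pm)+{\cal O}(\tau^2)$. The term $-a\,a_\pm$ comes from a harder
virtual gluon in $\Omega$. The term $N_\pm$ is the sum of a harder
real and a harder virtual gluon outside $\Omega$. In this sum only the
correlated part of the strongly ordered two-gluon current \cite{CG}
survives,
\begin{equation}
\label{eq_N}
\begin{split}
N_\pm=&\;\frac{C_A}{2\pi^2}\sum_{(ij)}c_{ij}
\int_{x\notin\Omega}\!d^2x\int_{\Omega_\pm}\!d^2x'\;\omega_{ij}(x)\\
&\times\bigl[\omega_{ix}(x')+\omega_{xj}(x')-\omega_{ij}(x')\bigr]\,.
\end{split}
\end{equation}
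Here $\omega_{ij}(x)=|x_i-x_j|^2/(|x-x_i|^2|x-x_j|^2)$. The sum runs
over the pairs $(12)$, $(1\infty)$ and $(2\infty)$, with $c_{12}=
-T_{12}$ and $c_{i\infty}=C_i+T_{12}$. The integral converges. The
bracket vanishes linearly at the poles of $\omega_{ij}(x)$ and falls
off at infinity where required, and the pole at $x=x'$ leaves only an
integrable logarithm of the distance to the boundary of $\Omega$.
Using Eq.~\eqref{eq_tau}, the second-order term of $F$ is
\begin{equation}
\label{eq_NNLO}
\mp\left(\frac{\alpha_s}{\pi}\right)^{\!2}\frac{L^2}{2}
\left[\left(\frac{\beta_0}{2}-a\right)a_\pm+N_\pm\right].
\end{equation}

The role of the non-global term depends on $\rho$. For $\rho\to1$ the
region $\Omega$ is a thin strip and the bracket approaches
$2/|x-x'|^2$. Then $N_\pm\simeq2C_A\,a_\pm\ln[1/(1-\rho)]$, which
dominates Eq.~\eqref{eq_NNLO}. For $\rho\to0$ a term in $\ln\rho$
could only arise from $\rho\ll r\ll1$, where $\Omega$ is a half-plane
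and only the charge of parton $2$ matters. With $\eta=\ln(|x|/|x'|)$
and relative angle $\varphi$, the kernel there is $\cos\varphi/
(\cosh\eta-\cos\varphi)$. Its integral over $\eta$ and over the two
half-planes is
\begin{equation}
4\int_0^\pi d\varphi\;\varphi\,(\pi-\varphi)\cot\varphi=0\,,
\end{equation}
by the symmetry $\varphi\to\pi-\varphi$. For strongly ordered jets
$N_+$ is therefore small compared with $a\,a_+\simeq C_2^2\ln^2\rho$.

If correlated emission is neglected altogether, the narrow-jet result
becomes elementary,
\begin{equation}
\label{eq_primary}
P_\pm^{\rm indep.}=\frac{a_\pm}{a}\left(1-e^{-a\tau}\right).
\end{equation}
In this approximation the two branches of $F$ meet for $\tau\to\infty$
at the value $a_-/a$, which does not depend on $\alpha_s$. The same
approximation provides a check of the replacement of $\xi$ by its
largest term, because at fixed coupling the full sum can be kept. Let
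$A_\pm=\alpha_sa_\pm/\pi$ and $A=A_++A_-<1$. For $u\to+\infty$,
\begin{equation}
\begin{split}
\langle e^{iu\xi}\rangle&=\exp\left[\frac{\alpha_s}{\pi}
\int_\Omega\!d\nu\,\Tr[\bW\bH]\!\int_0^1\!\frac{dz}{z}
\bigl(e^{iuzw}-1\bigr)\right]\\
&\to C\,u^{-A}\,e^{i\pi(A_+-A_-)/2}\,,
\end{split}
\end{equation}
where $C=1+{\cal O}(\alpha_s)$. Fourier inversion gives the singular
part of the slope at the edge,
\begin{equation}
F'(\delta)\simeq\frac{C}{\pi}\,\Gamma(1-A)\,
\sin(\pi A_\pm)\,|\delta|^{A-1}\,.
\end{equation}
Up to a factor $1+{\cal O}(\alpha_s)$ this equals the slope
$A_\pm|\delta|^{A-1}$ that follows from Eq.~\eqref{eq_primary}.

The resummation can be added to an existing NLO calculation using only
Born events and their colour information. For $|\delta|<1$ we define
\begin{equation}
\label{eq_match}
\begin{split}
\frac{d\sigma^{\rm NLO+LL}}{d\delta}=&\;
\frac{d\sigma^{\rm NLO}}{d\delta}\\
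&\mp\int d\Phi\,B\left[P_\pm(\tau)
-\frac{\alpha_s}{\pi}\,a_\pm L\right],
\end{split}
\end{equation}
with the exact $a_\pm$ of Eq.~\eqref{eq_a} and with $\alpha_s$ taken
at the scale of the NLO calculation. The bracket starts at ${\cal
O}(\alpha_s^2)$, so NLO accuracy in the production and the decays is
preserved. By Eqs.~\eqref{eq_NLO} and \eqref{eq_bounds} the matched
distribution is bounded at the edge. One may replace $|\delta|$ by
$|\delta|/\delta_\pm$ in $L$ and $\tau$ and apply the correction only
for $|\delta|<\delta_\pm$. The constants $\delta_\pm$ affect only
subleading logarithms, and their variation gives an estimate of these.

There are two limits to how closely the edge can be approached. The
NWA requires $|\delta|\,p_{T2}\gg\Gamma_t$, and perturbation theory
requires $|\delta|Q\gg\Lambda_{\rm QCD}$. For $R=0.4$ the scale
$|\delta|Q$ reaches $1$ GeV at $|\delta|\approx0.06$ if $p_{T2}=40$
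GeV, and at $|\delta|=0.01$ if $p_{T2}=250$ GeV. The resummation is
thus most relevant for finely binned measurements with hard jets. For
jets near the selection threshold, hadronisation will shape the
innermost part of the edge.

Finally, the derivation shows how the singularity can be avoided. It
is absent for the $k_T$ and Cambridge/Aachen algorithms, which assign
soft gluons before either hard jet is completed, so that $\Omega$ is
empty. With anti-$k_T$ jets one can measure $D$ in place of $\Delta
R_{12}$. For a general event, we take the step at which the first of
the two jets is completed. We define $D$ as the distance between this
jet and the hardest pseudo-jet that later ends up in the other one. At
that step $d_{iB}\le d_{ij}$, which implies $D\ge R$ in every event.
For this variable $\xi=0$, so Eq.~\eqref{eq_diff} vanishes and
$F=\Theta(\delta)$. The jets themselves and the fiducial cross section
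are unchanged.

\section*{Conclusions}

We have shown that the NLO QCD predictions for jet separations in
$pp\to t\bar{t}jj$ diverge logarithmically on both sides of $\Delta
R=R$. The {\it Prod.}, {\it Decay} and {\it Mix} configurations all
contribute with the same sign. The coefficients are given in
Eq.~\eqref{eq_a} and, for narrow jets, in closed form in
Eq.~\eqref{eq_closed}. We have resummed the leading logarithms,
including non-global terms, radiation in the decays and $t\bar{t}$
spin correlations. The matched result in Eq.~\eqref{eq_match} retains
the accuracy of the complete NLO calculation and stays bounded where
that calculation does not. Nothing in the derivation depends on the
number of further jets.

The improvement concerns the shape of the distributions near the edge.
For integrated cross sections the formal accuracy remains NLO. The
all-order result rests on standard soft-gluon factorisation, and it
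omits Coulomb phases, whose effect vanishes both for narrow jets and
at leading colour. We have not solved the evolution equations
numerically or integrated them over the fiducial phase space. Doing so
would allow a comparison with matched parton showers, which should
generate part of these logarithms implicitly. The two-loop anomalous
dimension for non-global and clustering logarithms \cite{BHS} offers a
route to the next logarithmic order.

\end{document}
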